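\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\psl}{\mathrm{PSL}_2\R}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\mcg}{\mathrm{PMod}(\Sigma)}
\newcommand{\Circ}{\R/2\pi\Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\numberwithin{equation}{section}

\newenvironment{proofclaim}
 {\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}
 {\end{proof}}

\title[Density of infinite orbits of DT representations]{A short proof of the density of infinite orbits of Deroin--Tholozan representations}
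\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bouilly--Faraco--Maret: in a Deroin--Tholozan component, every mapping class group orbit is finite or dense. The argument treats all numbers of punctures at once and rests on the fact that two distinct circles meet at most twice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and results}
Let $\Sigma$ be a punctured sphere. Although $\psl$ is not compact, some relative character varieties of representations $\pi_1\Sigma\to\psl$ have a compact connected component. These components were found by Benedetto--Goldman for four punctures~\cite{BG} and by Deroin--Tholozan in general~\cite{DT}. They are called \emph{DT components}, and their points are the conjugacy classes of \emph{DT representations} (Section~\ref{sec:components}). The pure mapping class group $\mcg$ acts on each of them. Goldman's problem of recognizing dense orbits~\cite[Problem~2.7]{Gol06} was addressed in this setting by Bouilly--Faraco--Maret, who proved the following~\cite[Theorem~A]{BFM}.

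\begin{thma}[Theorem~\ref{thm:main}]\label{thm:A}
For every punctured sphere $\Sigma$ and every DT component of $\Sigma$, each infinite $\mcg$-orbit is dense in the component.
\end{thma}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:A}. We will show directly that a DT component has no infinite closed invariant subset other than itself. We take for granted only the basic properties of DT components and Goldman's description of twist flows (Facts~\ref{fact:DT} and~\ref{fact:twist}). No result of~\cite{BFM} is used.

\subsection{Related results}
For four punctures, Theorem~\ref{thm:A} goes back to Previte--Xia~\cite{PX05}; see also Cantat--Loray~\cite{CL}. Orbit closures for representations into $\SU(2)$ were studied by Previte--Xia, starting with~\cite{PX00}, and by Golsefidy--Tamam~\cite{GT}, whose work covers all punctured spheres. The finite orbits in DT components were classified by Bronstein--Maret~\cite{BrM}.

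The only earlier proof of Theorem~\ref{thm:A} in full generality that we know of is the one in~\cite{BFM}. It is an induction on the number of punctures, carried out in the action-angle coordinates of~\cite{Mar21}. Most of the work goes into moving an orbit off several degenerate loci. Selberg's Lemma then provides an irrational rotation angle, an open subset of the orbit closure is built one dimension at a time, and Maret's ergodicity theorem~\cite{Mar22} finishes the proof. The argument below needs none of these steps.

Bouilly--Maret recently classified the invariant measures on DT components~\cite{BoM}, extending the four-punctured case due to Cantat--Dupont--Martin-Baillon~\cite{CDM}. They note that their classification is not known to imply Theorem~\ref{thm:A}. Our lemmas give a short proof of their theorem too (Section~\ref{sec:measures}).

\subsection{Some ideas about the proof}
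To each pair of punctures $i,j$ we attach a curve that surrounds them, its rotation angle $\vartheta_{ij}$, and its twist flow $\Phi_{ij}$. Given an infinite closed invariant set $F$, we do not look for a generic point of $F$. We consider instead the sets
\[
F_{ij}=\{x\in F:\ \vartheta_{ij}\text{ is not constant on any neighborhood of $x$ in $F$}\}.
\]
For soft reasons, one of them is nonempty and each $F_{ij}$ is invariant under its own flow $\Phi_{ij}$. The new observation is that \emph{all the sets $F_{ij}$ are equal}. Indeed, a point of $F_{ij}\setminus F_{jk}$ would produce two distinct circles in the hyperbolic plane with three common points. So $F$ contains a nonempty set invariant under all the flows, and these flows generate a transitive group.

The remaining ingredients have precedents. Comparing Dehn twists with twist flows is Goldman's idea~\cite{Gol97}, and deducing transitivity from a spanning family of differentials is the method of Goldman--Xia~\cite{GX}. Previte--Xia~\cite{PX00} already exploit the fact that all but finitely many rotations of a circle have $\varepsilon$-dense orbits. The curves we use appear in~\cite{BrM,BoM}. The triangle of Lemma~\ref{lem:triangle} is classical and is central to~\cite{DT,Mar21}. The closest relatives of Lemma~\ref{lem:circles} are~\cite[Lemma~3.3]{Mar22} and the two-point bounds of~\cite[Section~3]{BFM}, which for five or more punctures concern the regular fibers of a moment map. What we add is that the exceptions to the two-point bound lie on at most two level sets of a single angle function. This is why degenerate configurations need no separate analysis in the dynamical argument.

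\subsection{Organization of the paper}
Section~\ref{sec:background} states the facts we quote and translates angle functions into hyperbolic distances. Section~\ref{sec:transversality} contains the two geometric statements about twist flows. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proof}. Section~\ref{sec:measures}, on invariant measures, is a complement.

\section{Background on DT representations}\label{sec:background}

\subsection{Overview}
We view DT representations as configurations of points in the hyperbolic plane $\Hyp$ (Section~\ref{sec:components}). In this picture, twist flows rotate pairs of points (Section~\ref{sec:flows}) and angle functions measure distances (Section~\ref{sec:triangles}).

\subsection{DT components}\label{sec:components}
Let $\Sigma$ be an oriented sphere with $n$ punctures. We assume $n\geq 4$, since for $n=3$ a DT component is a point. A \emph{geometric system} of generators of $\pi_1\Sigma$ is a tuple $(c_1,\ldots,c_n)$ of simple positive loops, one around each puncture, which meet only at the base point and satisfy $c_1\cdots c_n=1$. We fix such a system.

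An elliptic element of $\psl$ is a counterclockwise rotation of $\Hyp$, by an angle in $(0,2\pi)$, about its unique fixed point. Let $\alpha\in(0,2\pi)^n$ satisfy
\begin{equation}\label{eq:angles}
\alpha_1+\cdots+\alpha_n>2\pi(n-1).
\end{equation}
The \emph{$\alpha$-relative character variety} is the space of conjugacy classes $[\rho]$ of representations $\rho\colon\pi_1\Sigma\to\psl$ such that each $\rho(c_i)$ is a rotation of angle $\alpha_i$. Its \emph{DT component}, which we denote by $X$, consists of the classes of relative Euler class $n-1$. This definition will only enter through the following statement.

\begin{fact}[{\cite[Theorem~4 and Lemma~3.2]{DT}, \cite[Section~2.1]{Mar22}}]\label{fact:DT}
The set $X$ is a compact connected component of the $\alpha$-relative character variety, invariant under $\mcg$. It is a smooth manifold on which the Goldman form is symplectic. If $[\rho]\in X$, then $\rho$ sends every homotopically nontrivial simple closed curve to an elliptic element.
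\end{fact}

There are also DT components with $\sum\alpha_i<2\pi$. Conjugation by a reflection of $\Hyp$ identifies them equivariantly with those above, so~\eqref{eq:angles} is no restriction.

A DT representation $\rho$ is determined by its \emph{configuration} $(C_1,\ldots,C_n)$, where $C_i$ is the fixed point of $\rho(c_i)$. The points $C_i$ are not all equal, because $\sum\alpha_i\notin2\pi\Z$. The manifold $X$ is the quotient of the manifold of these configurations by the free and proper action of $\psl$. A tangent vector to $X$ is thus represented by velocities $(\dot C_1,\ldots,\dot C_n)$, and it is zero when these are induced by an infinitesimal isometry of $\Hyp$.

\subsection{Twist flows and Dehn twists}\label{sec:flows}
Let $a\in\pi_1\Sigma$ be a non-peripheral simple closed curve. It cuts $\Sigma$ into two pieces, and $\pi_1\Sigma=\pi_1\Sigma_1*_{\langle a\rangle}\pi_1\Sigma_2$. The \emph{angle function} $\vartheta_a\colon X\to(0,2\pi)$ sends $[\rho]$ to the rotation angle of $\rho(a)$. Let $R^t$ be the rotation of angle $t$ about the fixed point of $\rho(a)$. We define $\Phi_a^t([\rho])$ by conjugating $\rho$ by $R^t$ on $\pi_1\Sigma_1$ and leaving it unchanged on $\pi_1\Sigma_2$.

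\begin{fact}[{\cite{Gol86}, \cite[Proposition~3.3]{DT}, \cite[Section~2.2]{Mar22}}]\label{fact:twist}
The \emph{twist flow} $\Phi_a$ is a smooth action of $\Circ$ on $X$ that preserves the smooth function $\vartheta_a$. Its generator is a nonzero constant multiple of the Hamiltonian vector field of $\vartheta_a$. The Dehn twist $\tau_a\in\mcg$ along $a$, taken in the appropriate direction, satisfies
\begin{equation}\label{eq:dehn}
\tau_a^{\,\ell}(x)=\Phi_a^{\ell\,\vartheta_a(x)}(x)\qquad\text{for all $x\in X$ and $\ell\in\Z$.}
\end{equation}
\end{fact}

We will only use the curves $c_ic_j$ with $i\neq j$. Geometric systems are preserved by cyclic permutations, and by the half twists that replace two consecutive generators $(u,v)$ with $(v,v^{-1}uv)$. We can therefore put $c_i$ in first position and then slide $c_j$ to the left, unchanged, into second position. This shows that $c_ic_j$ is a simple closed curve, bounding a pair of pants $\Sigma_1$ with $\pi_1\Sigma_1=\langle c_i,c_j\rangle$. We write $\vartheta_{ij}$, $\Phi_{ij}$, $\tau_{ij}$ for its angle function, twist flow and Dehn twist, and $A_{ij}$ for the fixed point of $\rho(c_ic_j)$. Since $c_ic_j$ and $c_jc_i$ are conjugate, $\vartheta_{ij}=\vartheta_{ji}$.

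Call $(i,j,k)$ a \emph{cyclic triple} if it is a cyclic permutation of a strictly increasing triple of indices. In that case the moves above do not affect $c_k$, so that $c_k\in\pi_1\Sigma_2$. Hence, for a cyclic triple, $\Phi_{ij}^t$ acts by
\begin{equation}\label{eq:rotation}
(C_i,C_j,C_k)\longmapsto(R^tC_i,\,R^tC_j,\,C_k),
\end{equation}
where $R^t$ is the rotation of angle $t$ about $A_{ij}$.

\subsection{Angles and distances}\label{sec:triangles}
The next lemma is well known; we include its proof for completeness.

\begin{lem}\label{lem:triangle}
Let $[\rho]\in X$ and $i\neq j$. If $C_i=C_j$, then $A_{ij}=C_j$ and $\vartheta_{ij}=\alpha_i+\alpha_j-2\pi$. Otherwise, the points $C_i$, $C_j$, $A_{ij}$ are not collinear, and they form a triangle with respective angles $\pi-\alpha_i/2$, $\pi-\alpha_j/2$, $\vartheta_{ij}/2$. In both cases,
\begin{equation}\label{eq:cosines}
\cos\frac{\vartheta_{ij}}2=\sin\frac{\alpha_i}2\sin\frac{\alpha_j}2\cosh d(C_i,C_j)-\cos\frac{\alpha_i}2\cos\frac{\alpha_j}2.
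\end{equation}
\end{lem}
\begin{proof}
By~\eqref{eq:angles} we have $\alpha_i+\alpha_j>2\pi$, which settles the case $C_i=C_j$. Otherwise, let $\sigma$ be the reflection in the line $L$ through $C_i$ and $C_j$. Write $\rho(c_i)=\sigma_i\sigma$ and $\rho(c_j)=\sigma\sigma_j$, where $\sigma_i$ and $\sigma_j$ are reflections in lines that cross $L$ at $C_i$ and $C_j$. Since $\rho(c_ic_j)=\sigma_i\sigma_j$ is elliptic, these two lines meet at $A_{ij}$, and $A_{ij}\notin L$.

Let $p,q,s$ be the angles of the triangle $(C_i,C_j,A_{ij})$. If it were oriented counterclockwise, we would have $\alpha_i+\alpha_j=2p+2q<2\pi$. So it is oriented clockwise, and $(\alpha_i,\alpha_j,\vartheta_{ij})=(2\pi-2p,2\pi-2q,2s)$. Formula~\eqref{eq:cosines} is the hyperbolic law of cosines.
\end{proof}

\begin{cor}\label{cor:distances}
The following hold on $X$.
\begin{enumerate}
\item\label{item:side} Each of the numbers $\vartheta_{ij}$ and $d(C_i,C_j)$ determines the other.
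\item\label{item:radius} The number $d(A_{ij},C_j)$ determines $\vartheta_{ij}$.
\item\label{item:finite} The map $x\mapsto(\vartheta_{ij}(x))_{i<j}$ is at most two-to-one.
\end{enumerate}
\end{cor}
\begin{proof}
Statement~\eqref{item:side} follows from~\eqref{eq:cosines}. For~\eqref{item:radius}, if $d(A_{ij},C_j)=0$, then we are in the first case of Lemma~\ref{lem:triangle}. Otherwise we know the angles at $C_i$ and $C_j$ and the side opposite to $C_i$. They determine the triangle by the angle-angle-side congruence criterion, which is valid in $\Hyp$. For~\eqref{item:finite}, the mutual distances determine a configuration up to an isometry of $\Hyp$, and $\psl$ has index two in the isometry group.
\end{proof}

\section{Transversality via hyperbolic geometry}\label{sec:transversality}

\subsection{Overview}
We first bound the number of times an orbit of $\Phi_{ij}$ meets a level set of $\vartheta_{jk}$ (Section~\ref{sec:circles}). We then show that the flows $\Phi_{ij}$ together act transitively (Section~\ref{sec:transitive}).

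\subsection{Two circles}\label{sec:circles}
The following lemma is the key to the proof.

\begin{lem}\label{lem:circles}
Let $(i,j,k)$ be a cyclic triple and let $\theta\in(0,2\pi)$. There is a set $S\subset(0,2\pi)$ with at most two elements such that, for every $x\in X$ with $\vartheta_{ij}(x)\notin S$, the equation
\[
\vartheta_{jk}\big(\Phi_{ij}^t(x)\big)=\theta
\]
has at most two solutions $t\in\Circ$.
\end{lem}
\begin{proof}
We may assume that $\theta$ is a value of $\vartheta_{jk}$. By Corollary~\ref{cor:distances}\eqref{item:side} and~\eqref{eq:rotation}, the equation reads $d(R^tC_j,C_k)=r$, where $r\geq0$ does not depend on $x$.

Suppose that it has three solutions. If $C_j\neq A_{ij}$, they give three distinct points $R^tC_j$. These lie on the circle of radius $d(A_{ij},C_j)$ about $A_{ij}$ and on the circle of radius $r$ about $C_k$. Hyperbolic circles are Euclidean circles in the disk model, so the two circles coincide and have the same radius. In all cases, therefore,
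\[
d(A_{ij},C_j)\in\{0,r\}.
\]
By Corollary~\ref{cor:distances}\eqref{item:radius}, this leaves at most two possible values for $\vartheta_{ij}(x)$.
\end{proof}

\subsection{Transitivity}\label{sec:transitive}
Let $X^\circ\subset X$ be the open set where the points $C_1,\ldots,C_n$ do not all lie on one line.

\begin{lem}\label{lem:span}
The generators of the flows $\Phi_{ij}$ span the tangent space at every point of $X^\circ$.
\end{lem}
\begin{proof}
By Fact~\ref{fact:twist} and the non-degeneracy of the symplectic form, it suffices to show that a tangent vector $(\dot C_1,\ldots,\dot C_n)$ annihilated by all the $d\vartheta_{ij}$ is zero. We use the hyperboloid model $\Hyp\subset\R^{2,1}$, in which $\langle C_i,C_j\rangle=-\cosh d(C_i,C_j)$. Differentiating~\eqref{eq:cosines} and $\langle C_i,C_i\rangle=-1$ gives
\[
\langle\dot C_i,C_j\rangle+\langle C_i,\dot C_j\rangle=0\qquad\text{for all $i,j$.}
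\]
Since the points are not collinear, three of the vectors $C_i$ form a basis of $\R^{2,1}$. Define a linear map $\xi$ by $\xi C_i=\dot C_i$ on this basis. The relations above show that $\xi\in\mathfrak{so}(2,1)$. For every $j$ and every basis vector $C_i$, they then give
\[
\langle\dot C_j,C_i\rangle=-\langle C_j,\xi C_i\rangle=\langle\xi C_j,C_i\rangle.
\]
So $\dot C_j=\xi C_j$ for all $j$, and the tangent vector is zero.
\end{proof}

\begin{cor}\label{cor:transitive}
The group generated by the flows $\Phi_{ij}$ acts transitively on $X$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:span} and the Inverse Function Theorem, an orbit of this group that meets $X^\circ$ has an interior point, and is therefore open. As $X$ is connected, it remains to see that every orbit meets $X^\circ$.

Suppose that all the $C_i$ lie on a line $L$. They are not all equal, so after a cyclic relabeling we have $C_1\neq C_2$. Then $A_{12}\notin L$ by Lemma~\ref{lem:triangle}. The points $C_3,\ldots,C_n$ are not all equal either, for otherwise $\rho(c_1c_2)=\rho(c_3\cdots c_n)^{-1}$ would fix a point of $L$. Now apply $\Phi_{12}^{\pi}$. By~\eqref{eq:rotation}, the points $C_3,\ldots,C_n$ stay in place and still span $L$, whereas the first two points now span the image of $L$ under the half-turn about $A_{12}$. This is a different line because $A_{12}\notin L$. The new configuration is thus not collinear.
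\end{proof}

\section{Density of infinite orbits}\label{sec:proof}

\subsection{Overview}
Theorem~\ref{thm:A} follows by applying the next statement to the closure of an infinite orbit.

\begin{thm}\label{thm:main}
If $F\subset X$ is closed, infinite and $\mcg$-invariant, then $F=X$.
\end{thm}

We fix such a set $F$. After introducing the sets $F_{ij}$ (Section~\ref{sec:sets}), we prove the theorem in three claims (Section~\ref{sec:claims}).

\subsection{Where the angle functions vary}\label{sec:sets}
An \emph{$ij$-sequence} is a convergent sequence $(x_m)$ in $F$ whose angles $\vartheta_{ij}(x_m)$ are pairwise distinct. Let $F_{ij}=F_{ji}\subset F$ be the set of limits of $ij$-sequences. Since $\vartheta_{ij}$ is continuous, a point $x\in F$ lies outside $F_{ij}$ if and only if $\vartheta_{ij}$ is constant on a neighborhood of $x$ in $F$.

Given an $ij$-sequence $(x_m)$, let $H_m$ be the subgroup of $\Circ$ generated by $\vartheta_{ij}(x_m)$. As $F$ is invariant under $\tau_{ij}$, formula~\eqref{eq:dehn} gives
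\begin{equation}\label{eq:in-F}
\Phi_{ij}^t(x_m)\in F\qquad\text{for all $t\in H_m$.}
\end{equation}
The circle has only finitely many elements of order below any given bound. So the order of $H_m$, which may be infinite, tends to infinity. It follows that
\begin{equation}\label{eq:dense}
\text{for every $\varepsilon>0$, the group $H_m$ is $\varepsilon$-dense in $\Circ$ for all large $m$.}
\end{equation}

\subsection{The proof}\label{sec:claims}

\begin{claim}\label{claim:nonempty}
At least one of the sets $F_{ij}$ is nonempty.
\end{claim}
\begin{proofclaim}
Since $F$ is infinite, Corollary~\ref{cor:distances}\eqref{item:finite} shows that some $\vartheta_{ij}$ takes infinitely many values on $F$. Since $F$ is compact, there is an $ij$-sequence.
\end{proofclaim}

\begin{claim}\label{claim:invariant}
The set $F_{ij}$ is invariant under the flow $\Phi_{ij}$.
\end{claim}
\begin{proofclaim}
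Let $x$ be the limit of an $ij$-sequence $(x_m)$ and let $t\in\Circ$. By~\eqref{eq:dense}, there are $t_m\in H_m$ with $t_m\to t$. The points $\Phi_{ij}^{t_m}(x_m)$ belong to $F$ by~\eqref{eq:in-F} and converge to $\Phi_{ij}^t(x)$. They form an $ij$-sequence because $\Phi_{ij}$ preserves $\vartheta_{ij}$.
\end{proofclaim}

\begin{claim}\label{claim:equal}
All the sets $F_{ij}$ are equal.
\end{claim}
\begin{proofclaim}
We first show that $F_{ij}\subset F_{jk}$ for every cyclic triple $(i,j,k)$. Let $x$ be the limit of an $ij$-sequence $(x_m)$ and suppose that $x\notin F_{jk}$. Then $x$ has a neighborhood $U\subset X$ such that $\vartheta_{jk}$ is equal to a constant $\theta$ on $F\cap U$. By continuity of the flow, there is an open arc $I\subset\Circ$ around $0$ such that, for all large $m$, we have $\Phi_{ij}^t(x_m)\in U$ for every $t\in I$. Together with~\eqref{eq:in-F}, this gives
\[
\vartheta_{jk}\big(\Phi_{ij}^t(x_m)\big)=\theta\qquad\text{for all $t\in I\cap H_m$.}
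\]
By~\eqref{eq:dense}, the set $I\cap H_m$ has at least three elements for all large $m$. Lemma~\ref{lem:circles} then forces $\vartheta_{ij}(x_m)$ into a fixed finite set $S$ for all large $m$. This is impossible, as these angles are pairwise distinct.

The triples $(j,k,i)$ and $(k,i,j)$ are also cyclic, so
\[
F_{ij}\subset F_{jk}\subset F_{ki}\subset F_{ij}.
\]
Any three distinct indices can be arranged into a cyclic triple. Hence two pairs with a common index define the same set. Two disjoint pairs $\{i,j\}$ and $\{k,l\}$ are linked through $\{j,k\}$.
\end{proofclaim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claims~\ref{claim:nonempty}--\ref{claim:equal}, the set $F_{12}\subset F$ is nonempty and invariant under all the flows $\Phi_{ij}$. By Corollary~\ref{cor:transitive}, it is equal to $X$.
\end{proof}

\begin{rmk}
Property~\eqref{eq:dense} persists if $H_m$ is replaced by $NH_m$ for a fixed integer $N\geq1$. So Theorem~\ref{thm:main} holds, with the same proof, for every subgroup of $\mcg$ that contains a nonzero power of each $\tau_{ij}$.
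\end{rmk}

\section{Invariant measures}\label{sec:measures}

The three claims have measure-theoretic counterparts, which recover the main result of~\cite{BoM}. As in~\cite{CDM,BoM}, the starting point is the equidistribution of irrational rotations. Let $\nu$ be the \emph{Goldman measure}, that is, the normalized symplectic volume of $X$.

\begin{thm}[Bouilly--Maret]
An ergodic $\mcg$-invariant Borel probability measure $\mu$ on $X$ is either uniform on a finite orbit or equal to $\nu$.
\end{thm}
\begin{proof}
If $\mu$ has an atom, then the orbit of the atom is finite and has full measure. Assume that $\mu$ has no atoms. Let $E_{ij}=E_{ji}$ be the complement in $X$ of the countably many level sets of $\vartheta_{ij}$ of positive measure, and let $\mu_{ij}$ be the restriction of $\mu$ to $E_{ij}$. This measure is $\tau_{ij}$-invariant and vanishes on every level set of $\vartheta_{ij}$. In particular, $\vartheta_{ij}\notin\pi\Q$ holds $\mu_{ij}$-almost everywhere. At such points, by~\eqref{eq:dehn}, the Birkhoff averages of a continuous function $f$ under $\tau_{ij}$ converge to its average $\bar f$ along $\Phi_{ij}$. Dominated convergence gives $\int f\,d\mu_{ij}=\int\bar f\,d\mu_{ij}$, so $\mu_{ij}$ is $\Phi_{ij}$-invariant.

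For a cyclic triple $(i,j,k)$ and any $\theta$, Fubini's Theorem and Lemma~\ref{lem:circles} now give
\[
\mu_{ij}\big(\vartheta_{jk}^{-1}(\theta)\big)=\frac1{2\pi}\int_X\mathrm{Leb}\big\{t:\vartheta_{jk}(\Phi_{ij}^t(x))=\theta\big\}\,d\mu_{ij}(x)=0.
\]
So $E_{ij}\subset E_{jk}$ up to a $\mu$-null set. As in Claim~\ref{claim:equal}, all the $E_{ij}$ agree up to null sets. The complement of their union is countable by Corollary~\ref{cor:distances}\eqref{item:finite}, hence null. Thus $\mu=\mu_{ij}$ for all $i\neq j$, and $\mu$ is invariant under all the flows $\Phi_{ij}$.

These Hamiltonian flows also preserve $\nu$. Writing $\mu=u\nu$ for a distribution $u$, we see that $u$ is invariant under the flows and annihilated by their generators. It is therefore locally constant on $X^\circ$ by Lemma~\ref{lem:span}, and then constant on $X$ by Corollary~\ref{cor:transitive}. So $\mu=\nu$.
\end{proof}

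\end{document}
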